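\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{ste}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\ica}{\mathcal{I}}
\newcommand{\icb}{\overline{\mathcal{I}}}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\supp}{supp}

\title[Sobolev embeddings via monomial charts]{Sobolev embeddings for subanalytic measures via monomial charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

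\begin{document}

\begin{abstract}
We give a short proof of G.~Valette's Sobolev embedding theorem for push-forwards of globally subanalytic measures. We show that such a measure is comparable to a finite sum of images of Lebesgue measures, taken on domains satisfying the cone condition, under maps with bounded derivative. The theorem then follows from the classical one by the chain rule. The argument needs no bound on the density, and it also yields the Morrey estimate and the embedding into inner Lipschitz functions.
\end{abstract}
\maketitle

\section{Introduction}

On an open subset of $\R^d$ satisfying the cone condition, the gain of integrability in Sobolev's theorem is dictated by $d$. An outward cusp lowers this gain and an infinitely flat cusp destroys it \cite[Chapter 4]{af}. Subanalytic sets have no flat cusps, and G.~Valette showed in \cite{vsob} that some gain survives on every bounded subanalytic manifold. With applications to machine learning in view (see also \cite{vsemi}), he extended this in \cite{v} to the densities of push-forward measures. These densities are fiber integrals and need not be subanalytic. His main theorem concerns a bounded subanalytic manifold $M$ and a weight $\fbf$ obtained by integrating bounded subanalytic functions over bounded subanalytic families. It provides one number $\beta>0$ such that
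$$W^{1,p}_\fbf(M)\hookrightarrow L^{p+\beta}_\fbf(M)\qquad\text{for every }p\in[1,\infty).$$

This article gives a simpler proof of that theorem, which also removes the boundedness assumptions on the functions and families that define $\fbf$ (Theorem \ref{thm_sobolev}). The Morrey estimate, the embedding into inner Lipschitz functions and the application to kernels obtained in \cite{v} come with it (Theorem \ref{thm_sobolev}, Corollaries \ref{cor_lip} and \ref{cor_ker}).

\medskip
\noindent{\bf The earlier proof.} The argument of \cite{v} is an induction on the links of the singular points. It rests on the Lipschitz conic structure theorem, and on a refinement of it in which the retraction is lifted to the fibers defining $\fbf$. The construction of this lift uses the existence of regular vectors up to bi-Lipschitz maps and a Lipschitz version of the preparation theorem. Weighted estimates on the links and an interpolation argument then give the inequality. The Morrey estimate has a separate proof, based on bi-Lipschitz triviality and on the unweighted case \cite{vsob}.

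\medskip
\noindent{\bf Our approach.} We never estimate the density. We parametrize the space on which the measure lived before it was pushed forward, and then trade the Jacobian for extra dimensions. Take for instance the cusp $\{0<x<1,\ 0<y<x^l\}$, $l\in\N$. The map $(s,t)\mapsto(s,ts^l)$ sends the unit square onto it, with Jacobian $s^l$. Since $s^l\,ds$ is the radial part of the Lebesgue measure of $\R^{l+1}$, the area measure of the cusp is a constant multiple of the image of the Lebesgue measure under
$$F(w,t):=(|w|,\,t|w|^l),\qquad w\in\R^{l+1},\quad 0<|w|<1,\quad 0<t<1.$$
As $F$ has bounded derivative, the classical Sobolev inequality for $u\circ F$ is a Sobolev inequality for $u$ on the cusp.

We show that finitely many such maps $F$ suffice in general (Proposition \ref{pro_lebesgue}). The geometric work is an induction on dimension, carried out in full in section \ref{sect_proof}. Besides the basic properties of cell decompositions, the only result of subanalytic geometry that we use is the classical preparation theorem with respect to one variable. That theorem also underlies \cite{v}, and the form we need says nothing about derivatives or measures. No Lipschitz geometry, no resolution of singularities and no result of \cite{vsob,v} is used.

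\medskip
\noindent{\bf Related work.} The ingredients have well-known antecedents. Our parametrization (Proposition \ref{pro_charts}) is a weak form of rectilinearization, which goes back to Hironaka \cite{hir} and was derived from the preparation theorem by Pi\k{e}kosz \cite{pie}. The closest statements are \cite[Theorem 1.5]{cm}, which monomializes the Jacobian, and \cite[Theorem 3.9]{cfy}, which controls first derivatives. We claim no novelty for the existence of such charts. We only need monomials up to bounded factors, which is why a short direct proof is available. Reparametrizing the basis of a cell so as to bound the derivatives of its walls is an idea from the Yomdin--Gromov lemma \cite{gro}, and the subdivision in Lemma \ref{lem_cut} is standard in toric geometry. The reading of monomial weights as extra dimensions is recalled in \cite{cr}, and embedding theorems are transferred by composition in \cite{gg,gu}. Our contribution is to combine these ideas into Proposition \ref{pro_lebesgue} and the resulting proof.

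\section{Notations and conventions}

The word ``definable'' means globally subanalytic. A ``manifold'' is an embedded $\cc^1$ submanifold of some $\R^n$, of constant dimension. Measures are Borel, and $0\cdot\infty=0$.

\begin{itemize}
\item $\mu_M$, the Hausdorff measure of dimension $\dim M$ restricted to a manifold $M$. If $M$ is open in $\R^n$, it is the Lebesgue measure.

\item $g\cdot\mu$, the measure with density $g$ with respect to $\mu$; $\Phi_*\mu$, the push-forward of $\mu$ under $\Phi$; $\supp_M\nu$, the support in $M$ of a measure $\nu$.

\item $\xi\lesssim\zeta$ means $\xi\le C\zeta$ for some constant $C$, and $\xi\sim\zeta$ means $\xi\lesssim\zeta\lesssim\xi$. We use this for both functions and measures. In estimates on a function $u$, the constant is independent of $u$.

\item $Q^m:=(0,1)^m$, with $Q^0$ a point. A {\bf monomial} is a function $z^\alpha=z_1^{\alpha_1}\cdots z_m^{\alpha_m}$ on $Q^m$, with $\alpha\in\Q^m$. Negative exponents are allowed. A function is {\bf almost monomial} if it is $\sim$ to a monomial.

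\item $\jac h:=\sqrt{\det(Dh\;{}^t\!Dh)}$, for a $\cc^1$ map $h:S\to T$ between manifolds with $\dim S\ge\dim T$. It equals $1$ if $\dim T=0$.

\item $\cc^{1,p}_\nu(M)$, for $1\le p<\infty$, the space of those $u\in\cc^1(M)$ for which
$$\|u\|_{W^{1,p}_\nu(M)}:=\|u\|_{L^p_\nu(M)}+\|\nabla u\|_{L^p_\nu(M)}<\infty,$$
and $W^{1,p}_\nu(M)$, its completion. For $\Omega$ open in $\R^n$, the spaces $\cc^{k,p}_\nu(\Omega)$ and $W^{k,p}_\nu(\Omega)$ are defined likewise, using all the partial derivatives of order at most $k$. The subscript $\fbf$ stands for $\fbf\cdot\mu_M$, and the subscript $\mu_M$ is omitted.

\item $d_X(x,y)$, the infimum of the lengths of the arcs joining $x$ to $y$ in $X$, and $\check\cc^{0,1}(X)$, the Banach space of bounded $d_X$-Lipschitz functions, normed by $\sup_X|u|$ plus the best Lipschitz constant.
\end{itemize}

We need two facts from analysis. The first is the {\bf coarea formula} \cite[3.2.22]{fed}: if $h:S\to T$ is a $\cc^1$ submersion and $g:S\to[0,\infty]$ is Borel, then
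\begin{equation}\label{eq_coarea}
h_*\big(g\,\jac h\cdot\mu_S\big)=G\cdot\mu_T,\qquad\text{where}\quad G(y):=\int_{h^{-1}(y)}g\,d\mu_{h^{-1}(y)}.
\end{equation}
For a diffeomorphism, this is the change of variables formula.

The second is the {\bf classical Sobolev theorem} \cite[Theorem 4.12]{af}. An open set $D\subset\R^d$, bounded or not, satisfies the {\bf cone condition} if each of its points is the vertex of a finite solid cone contained in $D$ and congruent to a fixed one. For such $D$ and $v\in\cc^{1,p}(D)$,
\begin{equation}\label{eq_classical}
\|v\|_{L^q(D)}\lesssim\|v\|_{W^{1,p}(D)}\qquad\text{if}\quad p\le q\le\infty\quad\text{and}\quad\frac1p-\frac1q<\frac1d.
\end{equation}

\section{Globally subanalytic sets and measures}

Let $\mathcal V(x):=x/\sqrt{1+|x|^2}$, a diffeomorphism of $\R^n$ onto its open unit ball. A set $A\subset\R^n$ is {\bf definable} if $\mathcal V(A)$ is subanalytic in $\R^n$. A map is definable if its graph is. A function with values in $[0,\infty]$ is definable if its restriction to the set where it is finite is definable. Definability is preserved by Boolean operations, projections, composition and differentiation. For this and for the next paragraph, see \cite{vdd,dm}.

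\medskip
\noindent{\bf Cell decompositions.} The only cell of $\R^0$ is a point. A {\bf cell} of $\R^n$ is either the graph of a definable $\cc^1$ function on a cell $B$ of $\R^{n-1}$, or a band
$$\{(x,y)\in B\times\R:\ a(x)<y<b(x)\},$$
where $a<b$ are such functions or are identically $\mp\infty$. We call $B$ the {\bf basis}. A cell decomposition of $\R^n$ is a finite partition into cells whose bases form a cell decomposition of $\R^{n-1}$. Given finitely many definable sets and maps, there is a cell decomposition such that each set is a union of cells and each map is $\cc^1$ on the cells of its domain.

Cells are manifolds, and those of dimension $0$ are points. If $S$ is a cell and $\pi$ is the projection onto the first few coordinates, then $\pi(S)$ is a cell and $\pi:S\to\pi(S)$ is a submersion, whose fibers are cells of dimension $\dim S-\dim\pi(S)$.

By {\bf splitting} a definable manifold $S$, we mean decomposing it into cells and treating separately those of dimension $\dim S$. These are open in $S$, and the others are $\mu_S$-negligible.

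\medskip
\noindent{\bf The preparation theorem.} It is due to Parusi\'nski \cite{par} and to Lion and Rolin \cite{lr}; see also \cite[section 2]{cm}. The following weak form is enough for us.

\begin{thm}\label{thm_prep}
Let $g_1,\dots,g_l:U\to(0,\infty)$ be definable, with $U\subset\R^m$ and $m\ge1$. There is a finite partition of $U$ into cells such that on each open cell $C$, with basis $B$,
\begin{equation}\label{eq_prep}
g_j(x,y)\sim c_j(x)\,|y-\theta(x)|^{r_j},\qquad j=1,\dots,l,
\end{equation}
where $r_j\in\Q$, the functions $c_j:B\to(0,\infty)$ and $\theta:B\to\R$ are definable, and the graph of $\theta$ does not meet $C$.
\end{thm}

\subsection{Subanalytic measures} The following notions are those of \cite{v}.

\begin{dfn}
A {\bf definable measure} on a definable set $A$ is a finite sum $\mu=\sum_i\xi_i\cdot\mu_{E_i}$, with $E_i\subset A$ definable manifolds and $\xi_i:E_i\to[0,\infty]$ definable functions, called the densities.

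If $M$ is a definable manifold, $\ica(M)$ is the set of finite sums of functions
\begin{equation}\label{eq_f}
M\ni y\mapsto\int_{Z_y}\zeta(y,x)\,d\mu_{Z_y}(x),
\end{equation}
where $Z\subset M\times\R^{n'}$ and $\zeta:Z\to[0,\infty]$ are definable, and each fiber $Z_y:=\{x:(y,x)\in Z\}$ is a manifold.
\end{dfn}

The Sobolev theorem of \cite{v} is stated for the subset $\icb(M)\subset\ica(M)$ obtained by requiring the $Z_y$ and the $\zeta(y,\cdot)$ to be uniformly bounded. We will not need this restriction, since the next lemma is all that we use about the weights.

\begin{lem}\label{lem_push}
If $\fbf\in\ica(M)$ then $\fbf\cdot\mu_M=\pi_*\mu$ for some definable measure $\mu$ on some $M\times\R^{n'}$, where $\pi$ is the projection onto $M$.
\end{lem}

\begin{proof}
We can take the same $n'$ for all the terms of $\fbf$, so by additivity we may assume that $\fbf$ is given by (\ref{eq_f}). Take a cell decomposition in which $Z$ and $M\times\R^{n'}$ are unions of cells. It induces a partition of $M$ into cells $T$, and $\mu_M$ is the sum of the $\mu_T$ with $\dim T=\dim M$. Fix such a $T$. Among the cells of $Z$ lying over $T$, let $S_1,\dots,S_r$ be those of maximal dimension. For each $y\in T$, their fibers at $y$ are disjoint, have dimension $\dim Z_y$, and cover $Z_y$ up to a set of lower dimension. By (\ref{eq_coarea}), applied to $\pi_{|S_i}:S_i\to T$,
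$$\fbf\cdot\mu_T=\pi_*\Big(\sum_{i=1}^r\zeta\,\jac(\pi_{|S_i})\cdot\mu_{S_i}\Big).$$
It remains to sum over $T$.
\end{proof}

\subsection{Monomial charts}

\begin{dfn}
A {\bf chart} of an $m$-dimensional manifold $S$ is a $\cc^1$ diffeomorphism $\phi$ from $Q^m$ onto an open subset of $S$, such that $D\phi$ is bounded and $\jac\phi$ is almost monomial. A {\bf tiling} of $S$ is a finite family of charts whose images are pairwise disjoint and cover $S$ up to a $\mu_S$-negligible set.
\end{dfn}

\begin{pro}\label{pro_charts}
Let $S$ be a bounded definable manifold and let $g_1,\dots,g_l:S\to(0,\infty)$ be definable. There is a tiling of $S$ such that $g_j\circ\phi$ is almost monomial for every $j$ and every chart $\phi$ of the tiling.
\end{pro}

The proof is given in section \ref{sect_proof}, which is independent of section \ref{sect_emb}.

\section{Embedding theorems}\label{sect_emb}

\subsection{Reduction to the Lebesgue measure} We first turn monomial weights into extra dimensions.

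\begin{lem}\label{lem_dim}
For each $\alpha\in\Q^m$, there are an open set $D\subset\R^d$, $d\ge 1$, satisfying the cone condition and a $\cc^1$ map $h:D\to Q^m$ with bounded derivative such that $h_*\mu_D\sim z^\alpha\cdot\mu_{Q^m}$.
\end{lem}

\begin{proof}
If $m=0$, take $D=(0,1)$. The cone condition is preserved by products, because a product of two solid cones is convex with nonempty interior and so contains a solid cone with the same vertex. It is therefore enough to treat $m=1$.

If $\alpha=-1$, take $D=(0,\infty)$ and $h(w)=e^{-w}$. Otherwise, choose an integer $d\ge\max(2,|\alpha+1|)$ and set
$$\kappa:=\frac{d}{\alpha+1},\qquad h(w):=|w|^\kappa,\qquad D:=\{w\in\R^d\setminus\{0\}:\ |w|^\kappa<1\}.$$
Either $\kappa\ge1$ and $D$ is the punctured unit ball, or $\kappa\le-1$ and $D$ is the exterior of the unit ball. In both cases $D$ satisfies the cone condition and $|\nabla h|=|\kappa|\,|w|^{\kappa-1}\le|\kappa|$ on $D$. The map $w\mapsto t=|w|^d$ sends the Lebesgue measure of $\R^d$ to a constant multiple of $dt$ on $(0,\infty)$. For $z=h(w)$ we have $t=z^{\alpha+1}$, so $h_*\mu_D$ is a positive constant multiple of $z^\alpha\,dz$ on $(0,1)$.
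\end{proof}

\begin{pro}\label{pro_lebesgue}
Let $\mu$ be a definable measure on $A$ whose densities do not take the value $\infty$, and let $\Phi:A\to\R^n$ be a bounded definable map. There are finitely many open sets $D_i\subset\R^{d_i}$ satisfying the cone condition, and $\cc^1$ maps $F_i:D_i\to\R^n$ with bounded derivative and values in $\Phi(A)$, such that
\begin{equation}\label{eq_lebesgue}
\Phi_*\mu\sim\sum_iF_{i*}\mu_{D_i}.
\end{equation}
\end{pro}

\begin{proof}
By additivity, we may assume $\mu=\xi\cdot\mu_E$. Splitting $E$ and dropping the cells on which $\xi$ vanishes, we may also assume that $\xi>0$ and that $\Phi$ is $\cc^1$ on $E$. The map $e:=(\Phi,\mathcal V)$ is then a diffeomorphism from $E$ onto a bounded definable manifold $S$, and $\Phi=\pi\circ e$ on $E$, where $\pi$ is the projection onto the first factor. By (\ref{eq_coarea}), $e_*\mu=g\cdot\mu_S$, where $g:=(\xi/\jac e)\circ e^{-1}$ is positive and definable.

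Let $(\phi_i)$ be the tiling that Proposition \ref{pro_charts} provides for $S$ and $g$, and let $m:=\dim S$. By (\ref{eq_coarea}) again,
$$g\cdot\mu_S=\sum_i\phi_{i*}\big((g\circ\phi_i)\,\jac\phi_i\cdot\mu_{Q^m}\big).$$
Each density $(g\circ\phi_i)\jac\phi_i$ is almost monomial, so Lemma \ref{lem_dim} gives maps $h_i:D_i\to Q^m$ with $g\cdot\mu_S\sim\sum_i(\phi_i\circ h_i)_*\mu_{D_i}$. The maps $F_i:=\pi\circ\phi_i\circ h_i$ have the required properties.
\end{proof}

\subsection{The embeddings} They are all consequences of one inequality.

\begin{thm}\label{thm_general}
Let $\mu$ be a definable measure on $A$, let $\Phi:A\to\R^n$ be a bounded definable map with values in a manifold $M$, and set $\nu:=\Phi_*\mu$. There is an integer $d\ge1$ such that, for all $p\in[1,\infty)$ and $q\in[p,\infty]$ with $\frac1p-\frac1q<\frac1d$, we have for $u\in W^{1,p}_\nu(M)$
$$\|u\|_{L^q_\nu(M)}\lesssim\|u\|_{W^{1,p}_\nu(M)}.$$
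\end{thm}

\begin{proof}
By density, it is enough to consider $u\in\cc^{1,p}_\nu(M)$. Write $\mu=\sum_j\xi_j\cdot\mu_{E_j}$. Since $u\in L^p_\nu(M)$, the function $u\circ\Phi$ vanishes $\mu_{E_j}$-almost everywhere on $\{\xi_j=\infty\}$. Replacing $\xi_j$ with $0$ on this set therefore leaves the left-hand side unchanged and does not increase the right-hand side. So we may assume that the densities are finite.

Let $F_i:D_i\to M$ be given by Proposition \ref{pro_lebesgue}, and take $d\ge\max_id_i$. The functions $u\circ F_i$ are $\cc^1$, and $|\nabla(u\circ F_i)|\lesssim|\nabla u|\circ F_i$ by the chain rule. Hence
\[
\|u\|_{L^q_\nu(M)}\overset{(\ref{eq_lebesgue})}{\lesssim}\sum_i\|u\circ F_i\|_{L^q(D_i)}\overset{(\ref{eq_classical})}{\lesssim}\sum_i\|u\circ F_i\|_{W^{1,p}(D_i)}\overset{(\ref{eq_lebesgue})}{\lesssim}\|u\|_{W^{1,p}_\nu(M)}.\qedhere
\]
\end{proof}

For $\fbf\in\icb(M)$, part $(i)$ of the next theorem is the main theorem of \cite{v}. Part $(ii)$ is the Morrey estimate of that article.

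\begin{thm}[Sobolev embedding]\label{thm_sobolev}
Let $M$ be a bounded definable manifold and let $\fbf\in\ica(M)$.
\begin{enumerate}[(i)]
\item There is $\beta>0$ such that, for every $p\in[1,\infty)$, we have for $u\in W^{1,p}_\fbf(M)$
$$\|u\|_{L^{p+\beta}_\fbf(M)}\lesssim\|u\|_{W^{1,p}_\fbf(M)}.$$
\item There is $p_0$ such that, for every $p\in[p_0,\infty)$, we have for $u\in\cc^{1,p}_\fbf(M)$
$$\sup_X|u|\lesssim\|u\|_{W^{1,p}_\fbf(M)},\qquad\text{where }X:=\supp_M(\fbf\cdot\mu_M).$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem_push}, $\fbf\cdot\mu_M=\pi_*\mu$ with $\mu$ definable, and $\pi$ is bounded because $M$ is. Let $d$ be given by Theorem \ref{thm_general}. For $(i)$, take $\beta:=1/d$ and $q:=p+\beta$. This is allowed since, for every $p\ge1$,
$$\frac1p-\frac1{p+\beta}=\frac{\beta}{p(p+\beta)}<\frac1d.$$
For $(ii)$, take $p_0:=d+1$ and $q:=\infty$, and note that $\sup_X|u|=\|u\|_{L^\infty_\fbf(M)}$ when $u$ is continuous.
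\end{proof}

\begin{cor}\label{cor_lip}
Let $\mu$ be a definable measure on $A$ and let $\Phi$ be a definable map from $A$ into a bounded open set $\Omega\subset\R^n$. Set $\nu:=\Phi_*\mu$ and $X:=\supp_\Omega\nu$, and let $d$ be as in Theorem \ref{thm_general}. If $p\in[1,\infty)$ and $k>1+\frac dp$, then restriction to $X$ extends to a continuous linear map
$$W^{k,p}_\nu(\Omega)\to\check\cc^{0,1}(X),$$
which sends each $u$ to a function equal to it $\nu$-almost everywhere.
\end{cor}

\begin{proof}
Define $p_j$ by $\frac1{p_j}=\frac1p\big(1-\frac j{k-1}\big)$ for $0\le j\le k-1$. These exponents increase from $p$ to $\infty$, and $\frac1{p_j}-\frac1{p_{j+1}}=\frac1{(k-1)p}<\frac1d$. Let $u\in\cc^{k,p}_\nu(\Omega)$. Applying Theorem \ref{thm_general} with $M=\Omega$ to the partial derivatives of $u$, we get by induction on $j$
$$\|\partial^\alpha u\|_{L^{p_j}_\nu(\Omega)}\lesssim\|u\|_{W^{k,p}_\nu(\Omega)}\qquad\text{for }|\alpha|\le k-j.$$
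For $j=k-1$, this bounds the continuous functions $u$ and $\nabla u$ on $X$. Integrating $\nabla u$ along the rectifiable arcs of $X$, we obtain $\|u\|_{\check\cc^{0,1}(X)}\lesssim\|u\|_{W^{k,p}_\nu(\Omega)}$. We conclude by density, since $\nu(\Omega\setminus X)=0$.
\end{proof}

Now take $p=2$ and $k>1+\frac d2$, and endow $\mathscr H:=W^{k,2}_\nu(\Omega)$ with the inner product $\sum_{|\alpha|\le k}\int\partial^\alpha u\,\partial^\alpha v\,d\nu$. By the corollary, evaluation at $x\in X$ is continuous on $\mathscr H$, so it is represented by some $\kbf_x\in\mathscr H$. The application to kernels follows as in \cite{v}.

\begin{cor}\label{cor_ker}
The map $x\mapsto\kbf_x$ is Lipschitz from $(X,d_X)$ to $\mathscr H$. If $\mu$ is finite, the kernel $\kbf(x,x'):=\langle\kbf_x,\kbf_{x'}\rangle_{\mathscr H}$ is positive definite.
\end{cor}

\begin{proof}
We have $\|\kbf_x-\kbf_{x'}\|_{\mathscr H}=\sup_{\|u\|_{\mathscr H}\le1}|u(x)-u(x')|\lesssim d_X(x,x')$. If $\mu$ is finite then $\mathscr H$ contains the polynomials, which take arbitrary values on any finite set. The $\kbf_x$, $x\in X$, are thus linearly independent.
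\end{proof}

\section{Proof of Proposition \ref{pro_charts}}\label{sect_proof}

The induction will produce a sum of two monomials. The following lemma turns it into a single one.

\begin{lem}\label{lem_cut}
Let $\alpha,\gamma\in\Q^m$, $m\ge 1$. There is a tiling of $Q^m$ by charts $\sigma$ whose components are monomials and for which $(z^\alpha+z^\gamma)\circ\sigma$ is almost monomial.
\end{lem}

\begin{proof}
We may assume $\alpha\ne\gamma$. In the coordinates $\tau_i:=-\ln z_i$, the cube $Q^m$ is the open positive orthant. The hyperplane $\langle\alpha-\gamma,\tau\rangle=0$ cuts the closed orthant into at most two rational polyhedral cones of dimension $m$. Subdivide them into rational simplicial cones with disjoint interiors, by triangulating their sections by $\{\sum\tau_i=1\}$.

Let $v_1,\dots,v_m\in\N^m$ be linearly independent generators of one of these simplicial cones, and define $\sigma:Q^m\to Q^m$ by
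$$\sigma_i(w):=w_1^{v_{1,i}}\cdots w_m^{v_{m,i}},\qquad i=1,\dots,m.$$
In logarithmic coordinates, $\sigma$ is the linear isomorphism $\tau\mapsto\sum_j\tau_jv_j$, which sends the open orthant onto the interior of the cone. As $\sigma$ is polynomial, its derivative is bounded on $Q^m$. Moreover
$$\jac\sigma(w)=|\det(v_1,\dots,v_m)|\;\frac{\sigma_1(w)\cdots\sigma_m(w)}{w_1\cdots w_m}$$
is almost monomial. The maps $\sigma$ thus form a tiling. On the image of each of them, one of $z^\alpha$ and $z^\gamma$ is everywhere the larger, and the sum is $\sim$ to that one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_charts}]
We argue by induction on $m:=\dim S$, for all ambient spaces $\R^n$ and all finite families of functions at once. If $m=0$ then $S$ is finite and there is nothing to prove. Let $m\ge1$. We are free to split $S$, since tilings of the pieces together form a tiling of $S$.

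\begin{ste}
We reduce to the case where $S$ is open in $\R^m$.
\end{ste}

By the Cauchy--Binet formula, the squares of the Jacobians of the $\binom nm$ coordinate projections $S\to\R^m$ add up to $1$. After splitting, one of these Jacobians is therefore at least $\binom nm^{-1/2}$ on all of $S$. Permuting the coordinates and splitting again, we may assume that it is the Jacobian of the projection $\pi$ onto the first $m$ coordinates, and that $S$ is a cell.

Then $\pi:S\to\R^m$ is a local diffeomorphism. Its nonempty fibers are cells of dimension $0$, hence points, so it is a diffeomorphism onto a bounded open definable set $U$. The singular values of its derivative are at most $1$ and their product is bounded below. It follows that $\pi^{-1}:U\to S$ has bounded derivative and that $\jac\pi^{-1}\sim1$. It thus suffices to prove the statement for $U$ and the functions $g_j\circ\pi^{-1}$, and to compose the resulting charts with $\pi^{-1}$.

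\begin{ste}
We construct a first tiling, assuming that $S$ is open in $\R^m$.
\end{ste}

By Theorem \ref{thm_prep}, we may assume that (\ref{eq_prep}) holds on $S$ and that
$$S=\{(x,y)\in B\times\R:\ a(x)<y<b(x)\},$$
where $B$ is an open cell of $\R^{m-1}$. The set $B$ and the $\cc^1$ functions $a$ and $b$ are bounded, because $S$ is. Splitting $B$, we may assume that $a-\theta$ and $b-\theta$ have constant sign ($+$, $-$ or $0$). As the graph of $\theta$ misses $S$, either $\theta\le a$ on $B$ or $\theta\ge b$ on $B$. Changing $y$ into $-y$ if necessary, we assume $\theta\le a$.

The derivatives of $a$ and $b$ may be unbounded. For this reason, we apply the induction hypothesis to the graph
$$\Gamma:=\{(x,a(x),b(x)):\ x\in B\},$$
which is a bounded definable manifold of dimension $m-1$. The projection $\rho:\Gamma\to B$ is a diffeomorphism. We take a tiling of $\Gamma$ that makes the positive definable functions
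$$\jac\rho,\qquad(b-a)\circ\rho,\qquad c_j\circ\rho\quad(j\le l),\qquad(a-\theta)\circ\rho$$
almost monomial, omitting the last one if $a-\theta\equiv0$.

Let $\chi$ be a chart of this tiling and put $\psi:=\rho\circ\chi$. Then $\chi=(\psi,a\circ\psi,b\circ\psi)$, so that $\psi$, $a\circ\psi$ and $b\circ\psi$ all have bounded derivative. For $z=(s,t)\in Q^{m-1}\times(0,1)$, set
$$\phi(s,t):=\big(\psi(s),\ (1-t)\,a(\psi(s))+t\,b(\psi(s))\big).$$
This is a diffeomorphism from $Q^m$ onto the part of $S$ lying over $\psi(Q^{m-1})$. Its derivative is bounded, since $D\chi$ and $b-a$ are. Its Jacobian
$$\jac\phi(s,t)=\jac\rho(\chi(s))\cdot\jac\chi(s)\cdot(b-a)(\psi(s))$$
is almost monomial. The sets $\psi(Q^{m-1})$ are disjoint and cover $B$ up to a negligible set, so the maps $\phi$ form a tiling of $S$.

\begin{ste}
We refine this tiling so that the $g_j$ become almost monomial.
\end{ste}

Fix one of the charts $\phi$. By (\ref{eq_prep}), we have for every $j$
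$$g_j(\phi(s,t))\sim c_j(\psi(s))\,\lambda(s,t)^{r_j},\quad\text{where}\quad\lambda(s,t):=(a-\theta)(\psi(s))+t\,(b-a)(\psi(s)).$$
The functions $c_j\circ\psi$ are almost monomial, and $\lambda\sim z^\alpha+z^\gamma$ for some $\alpha,\gamma\in\Q^m$ (take $\alpha=\gamma$ if $a-\theta\equiv0$). Replace $\phi$ with the maps $\phi\circ\sigma$, where $\sigma$ runs through the tiling given by Lemma \ref{lem_cut}. These maps have bounded derivative, and their images are disjoint and cover the image of $\phi$ up to a negligible set.

Since the components of $\sigma$ are monomials, composition with $\sigma$ preserves almost monomial functions. Hence $\jac(\phi\circ\sigma)=(\jac\phi\circ\sigma)\jac\sigma$ is almost monomial. By the lemma, so is $\lambda\circ\sigma$, and therefore so is each $g_j\circ\phi\circ\sigma$.
\end{proof}

\end{document}
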